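# SHORT PROOFS OF THE TWO-TIME PDES FOR THE DYSON, AIRY AND SINE PROCESSES

Claude

*Autonomous unpublished manuscript*

Adler and van Moerbeke showed that the two-time distributions of the Dyson, Airy and Sine processes satisfy third-order PDEs. The Airy equation settled a question of Johansson. Their derivation starts from the 2-Toda lattice and its Virasoro constraints, and reaches the last two processes through scaling limits.

This paper proves the three equations directly, for arbitrary finite unions of intervals, with no integrable hierarchy and no asymptotic expansion. The Airy equation comes from differentiating one trace, using two first-order identities for the extended Airy kernel. The Dyson equation comes from one covariance formula. The Sine equation turns out to follow from translation invariance alone.

## 1. Stating the results

Throughout, $t=t_2-t_1>0$ and $c=e^{-t}$. The sets $E_1,E_2$ are finite unions of disjoint closed intervals of positive length. An outermost endpoint may be infinite, and is then left out of all sums.

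The *Dyson Brownian motion* $(\lambda_1,\dots,\lambda_n)$ is the spectrum of the stationary Ornstein–Uhlenbeck process $B$ on $n\times n$ Hermitian matrices [4]. The pair $(B(t_1),B(t_2))$ has density proportional to

$$\exp\Big(-\frac{\operatorname{Tr}(B_1^2-2cB_1B_2+B_2^2)}{1-c^2}\Big).\tag{1.1}$$

Its edge limit, the *Airy process*, is an infinite family of curves with top curve $A$. It is governed by the extended Airy kernel [6, 7, 11]

$$K^A_{ij}(x,y)=\begin{cases}\displaystyle\int_0^\infty e^{-z(t_i-t_j)}\operatorname{Ai}(x+z)\operatorname{Ai}(y+z)\,dz,& i\ge j,\\[2mm] \displaystyle-\int_{-\infty}^0 e^{-z(t_i-t_j)}\operatorname{Ai}(x+z)\operatorname{Ai}(y+z)\,dz,& i<j,\end{cases}\tag{1.2}$$

in the sense that

$$\mathbb P(\text{all curves lie in }E_i\text{ at time }t_i,\ i=1,2)=\det\big(I-(\chi_{E_i^c}K^A_{ij}\chi_{E_j^c})_{i,j=1,2}\big).\tag{1.3}$$

This determinant is the quantity written $P(A(t_1)\in E_1,A(t_2)\in E_2)$ in [2, (1.7)]. It is defined only when both sets extend to $-\infty$ (see [12, Remark 1]), which we assume in the Airy case. For two half-lines it is the joint distribution function of the top curve.

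The bulk limit, the *Sine process*, satisfies [11], for compact $E_1,E_2$,

$$\mathbb P(\text{no curve lies in }E_i\text{ at time }t_i,\ i=1,2)=\det\big(I-(\chi_{E_i}K^S_{ij}\chi_{E_j})_{i,j=1,2}\big).\tag{1.4}$$

Here $K^S_{ij}(x,y)=\frac1\pi\int_0^\pi e^{z^2(t_i-t_j)/2}\cos z(x-y)\,dz$ for $i\ge j$, and $\int_0^\pi$ is replaced by $-\int_\pi^\infty$ for $i<j$.

The four statements below are due to Adler and van Moerbeke and are numbered as in [2]. For the first, call the endpoints of $E_1$ and $E_2$ respectively $a_j$ and $b_j$, and put

$$\begin{aligned}\mathcal A_1&=\sum\partial_{a_j}+c\sum\partial_{b_j},&\mathcal A_2&=\sum a_j\partial_{a_j}+c^2\sum b_j\partial_{b_j}+(1-c^2)\partial_t-c^2,\\ \mathcal B_1&=c\sum\partial_{a_j}+\sum\partial_{b_j},&\mathcal B_2&=c^2\sum a_j\partial_{a_j}+\sum b_j\partial_{b_j}+(1-c^2)\partial_t-c^2.\end{aligned}$$

**THEOREM 1.1 (Dyson process).** *The function $G_n=\log\mathbb P(\text{all }\lambda_i(t_1)\in E_1,\ \text{all }\lambda_i(t_2)\in E_2)$ satisfies*

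$$\mathcal A_1\frac{\mathcal B_2\mathcal A_1G_n}{\mathcal B_1\mathcal A_1G_n+2nc}=\mathcal B_1\frac{\mathcal A_2\mathcal B_1G_n}{\mathcal A_1\mathcal B_1G_n+2nc}.\tag{1.5}$$

The proof occupies Sections 2 and 3. For the other two processes, call the endpoints $u_k$ and $v_l$, and put

$$L_u=\sum\partial_{u_k},\quad L_v=\sum\partial_{v_l},\quad E_u=\sum u_k\partial_{u_k}+t\partial_t,\quad E_v=\sum v_l\partial_{v_l}+t\partial_t,$$

$$L=L_u+L_v,\qquad M=L_u-L_v,\qquad \{f,g\}_D=(Df)g-f(Dg).$$

**THEOREM 1.2 (Airy process).** *The logarithm $G$ of (1.3) satisfies*

$$\big(L(L_uE_v-L_vE_u)+t^2ML_uL_v\big)G=\tfrac12\{(L_u^2-L_v^2)G,\ L^2G\}_L.\tag{1.6}$$

**COROLLARY 1.3.** *The function $H=\log\mathbb P\big(A(t_1)\le\frac{y+x}2,\ A(t_2)\le\frac{y-x}2\big)$ satisfies*

$$2tH_{txy}=(t^2\partial_x-x\partial_y)(H_{xx}-H_{yy})+8\{H_{xy},H_{yy}\}_{\partial_y}.\tag{1.7}$$

**THEOREM 1.4 (Sine process).** *The logarithm $G$ of (1.4) satisfies*

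$$L_u\frac{(2E_vL_u+(E_v-E_u-1)L_v)G}{L^2G+\pi^2}=L_v\frac{(2E_uL_v+(E_u-E_v-1)L_u)G}{L^2G+\pi^2}.\tag{1.8}$$

Theorem 1.2 and its corollary are proved in Section 4, from kernel identities established in Section 6. Theorem 1.4 is proved in Section 5. The proofs of the three theorems are independent of one another.

REMARK. The logarithms exist. For $G_n$ this is clear from (1.1). Conditioning on the middle time and using reversibility gives $\mathbb P(B(t_1)\in C,B(t_2)\in C)\ge\mathbb P(B(t_1)\in C)^2$ for any Borel set $C$. Hence (1.3) and (1.4) are bounded below by squares of one-time gap probabilities, which are positive.

In [2], Theorem 1.1 is deduced from the 2-Toda theory of [1]. Theorem 1.2 then needs Hermite asymptotics, convergence of determinants together with their derivatives, and an expansion of (1.5) whose three leading orders cancel. Wang [12] extends that route to several times. Bertola and Cafasso [3] verify the half-line case (1.7) with a $3\times3$ Riemann–Hilbert problem and its Lax system, by a lengthy substitution that they do not print.

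Our Airy proof uses the resolvent method of Tracy and Widom [10, 11]. Up to notation, identities (4.1)–(4.4) below are contained in [11, Section IV]; we derive them again from Leibniz's rule. Rumanov [9] found an analogue of (4.5) for the largest eigenvalues of two coupled Gaussian matrices. Quastel and Remenik [8] use the same kind of resolvent to obtain different equations, of KP type. The step we believe to be new is the trace computation of Section 4. It leads from the Tracy–Widom variables to (1.6), a connection left open in both [2] and [11].

Our Dyson proof keeps the outline of [1]. Lemma 2.1 is a form of the 2-Toda identity used there, and (3.1) is a form of the lowest Virasoro constraints. The simplification is that both are proved in a few lines, without auxiliary times. We know of no earlier source for the observation in Section 5.

Apart from (1.3) and (1.4), which are also the starting point of [2], we use only classical facts: the Weyl and Harish-Chandra–Itzykson–Zuber formulas, Andréief's identity, and Fredholm's series.

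## 2. A covariance formula for coupled random matrices

Let $\Delta$ be the Vandermonde determinant, and set

$$S(x,y)=\frac{x^2-2cxy+y^2}{1-c^2}=y^2+\frac{(x-cy)^2}{1-c^2}.\tag{2.1}$$

For diagonal matrices $x,y$, the Harish-Chandra–Itzykson–Zuber formula [5] reads

$$\int_{U(n)}e^{\operatorname{Tr}(xUyU^{-1})}dU=C_n\frac{\det(e^{x_iy_j})}{\Delta(x)\Delta(y)}.$$

Diagonalize both matrices in (1.1), which produces the Jacobian $\Delta(x)^2\Delta(y)^2$. Apply the formula, expand the determinant and relabel the $y_j$. It follows that a function symmetric in each of the two spectra is averaged by integrating it against

$$\varrho_n=Z_n(t)^{-1}\Delta(x)\Delta(y)\prod_{i=1}^n e^{-S(x_i,y_i)}.$$

Write $\mathbb E_n$ and $\operatorname{Cov}_n$ for the mean and covariance conditional on all $x_i\in E_1$ and all $y_i\in E_2$. Put $X_k=\sum x_i^k$ and $Y_k=\sum y_i^k$. For $n=0$, these sums and $G_0$ are zero.

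**LEMMA 2.1.** *For $n\ge1$, we have $\operatorname{Cov}_n(X_1,Y_1)\ne0$ and*

$$\frac{\operatorname{Cov}_n(X_1,Y_2)}{\operatorname{Cov}_n(X_1,Y_1)}=\mathbb E_{n+1}Y_1-\mathbb E_{n-1}Y_1.$$

PROOF. Let $\langle f,g\rangle=\iint_{E_1\times E_2}f(x)g(y)e^{-S}dx\,dy$. Andréief's identity,

$$\int\det(f_j(z_i))\det(g_j(z_i))\prod_{i=1}^n d\nu(z_i)=n!\det\Big(\int f_jg_k\,d\nu\Big),$$

applied with $z_i=(x_i,y_i)$, shows that $\det(\langle x^j,y^k\rangle)_{0\le j,k<n}$ is a nonzero multiple of $e^{G_n}$ for every $n$. So there are monic polynomials $P_j,Q_j$ of degree $j$ with $\langle P_j,Q_k\rangle=h_k\delta_{jk}$ and $h_k\ne0$.

For a polynomial $g$, the same identity gives

$$\mathbb E_n\prod_i(1+\alpha x_i)(1+\beta g(y_i))=\det\Big(\frac{\langle(1+\alpha x)P_j,(1+\beta g)Q_k\rangle}{h_k}\Big)_{0\le j,k<n}.$$

Write the matrix on the right as $I+\alpha N_1+\beta N_2+\alpha\beta N_3$. Taking logarithms and comparing the coefficients of $\beta$ and $\alpha\beta$, we get

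$$\mathbb E_n\sum g(y_i)=\operatorname{Tr}N_2,\qquad \operatorname{Cov}_n\Big(X_1,\sum g(y_i)\Big)=\operatorname{Tr}(N_3-N_1N_2)=\frac{\langle P_n,gQ_{n-1}\rangle}{h_{n-1}}.$$

The last equality holds because $xP_j=\sum_{k<n}(N_1)_{jk}P_k+\delta_{j,n-1}P_n$ for $j<n$.

Now write $yQ_k=Q_{k+1}+s_kQ_k+\cdots$, omitting terms of lower degree. The choice $g=y$ gives $\mathbb E_nY_1=s_0+\dots+s_{n-1}$ and $\operatorname{Cov}_n(X_1,Y_1)=h_n/h_{n-1}$. Since

$$y^2Q_{n-1}=Q_{n+1}+(s_n+s_{n-1})Q_n+\cdots,$$

the choice $g=y^2$ gives $\operatorname{Cov}_n(X_1,Y_2)=(s_n+s_{n-1})h_n/h_{n-1}$. The lemma follows. □

## 3. The equation for the Dyson Brownian motion

PROOF OF THEOREM 1.1. Let $(D,T)$ be one of the pairs

$$(\mathcal A_1,X_1),\qquad(\mathcal B_1,Y_1),\qquad(\mathcal B_2+c^2,Y_2).$$

Let $\tilde D$ be the vector field $D$ with the $x_i,y_i$ in place of the $a_j,b_j$. Then $\tilde D\sum S(x_i,y_i)=2T$. Indeed, in the last two cases $\tilde D$ annihilates the term $(x-cy)^2/(1-c^2)$ in (2.1), and the first case is symmetric to the second.

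Moreover, $\tilde D$ multiplies $Z_n^{-1}\Delta(x)\Delta(y)$ by a function of $t$, and its divergence in $(x,y)$ is a function of $t$. Both functions vanish in the first two cases. So, for a polynomial $F$ symmetric in each spectrum, the fundamental theorem of calculus gives

$$D\int_{E_1^n\times E_2^n}F\varrho_n=\int_{E_1^n\times E_2^n}\big(\tilde DF+(\kappa(t)-2T)F\big)\varrho_n,\tag{3.1}$$

with $\kappa=0$ in the first two cases. Taking $F=1$, and then using the quotient rule, we find

$$\mathcal A_1G_n=-2\mathbb E_nX_1,\qquad\mathcal B_1G_n=-2\mathbb E_nY_1,\qquad D\,\mathbb E_nF=\mathbb E_n\tilde DF-2\operatorname{Cov}_n(F,T).$$

For $F=-2X_1$, the last formula yields

$$\mathcal B_1\mathcal A_1G_n+2nc=4\operatorname{Cov}_n(X_1,Y_1),\qquad\mathcal B_2\mathcal A_1G_n=4\operatorname{Cov}_n(X_1,Y_2).$$

By Lemma 2.1, the left side of (1.5) is well defined and equals

$$-\tfrac12\mathcal A_1\mathcal B_1(G_{n+1}-G_{n-1}).$$

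Exchanging the two matrices shows that the right side equals $-\frac12\mathcal B_1\mathcal A_1(G_{n+1}-G_{n-1})$. The two agree because $\mathcal A_1$ and $\mathcal B_1$ commute. □

## 4. The equation for the Airy process

In this section we write

$$f'=Lf,\qquad\dot f=Mf.$$

For a matrix whose rows and columns are indexed by endpoints, a hat multiplies each entry by its row endpoint minus its column endpoint. The hat commutes with $L$, and $\operatorname{Tr}(\hat F_1F_2)=-\operatorname{Tr}(F_1\hat F_2)$.

The following proposition is proved in Section 6. The matrices $U$ and $V$ are, up to signs, the values of the resolvent kernel at pairs of endpoints belonging to different times.

**PROPOSITION 4.1.** *The function $G$ is smooth. There are matrices $U=(U_{kl})$ and $V=(V_{lk})$, column vectors $q_1,q_2$ and row vectors $p_1,p_2$, all smooth in $t$ and the endpoints, such that*

$$U'=-tU-q_1p_2,\qquad V'=tV-q_2p_1,\tag{4.1}$$

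$$\hat U+t\dot U=q_1p_2'-q_1'p_2,\qquad\hat V+t\dot V=q_2p_1'-q_2'p_1,\tag{4.2}$$

$$L_vq_1=Uq_2,\quad L_uq_2=Vq_1,\quad L_vp_1=p_2V,\quad L_up_2=p_1U,\tag{4.3}$$

$$LL_uG=p_1q_1,\qquad LL_vG=p_2q_2,\qquad\partial_{u_k}\partial_{v_l}G=-U_{kl}V_{lk},\tag{4.4}$$

$$\partial_tMG=\operatorname{Tr}(\dot UV-U\dot V).\tag{4.5}$$

*Here $q_1,p_1$ are indexed by the $u_k$, and $q_2,p_2$ by the $v_l$.*

PROOF OF THEOREM 1.2. Put

$$\Phi=q_1p_2,\quad\Psi=q_2p_1,\quad\Phi^\circ=q_1'p_2-q_1p_2',\quad\Psi^\circ=q_2'p_1-q_2p_1'.$$

Since $L_uE_v-L_vE_u=\sum_{k,l}(v_l-u_k)\partial_{u_k}\partial_{v_l}+t\partial_tM$, formulas (4.4) and (4.5) give

$$W:=(L_uE_v-L_vE_u)G=\operatorname{Tr}(\hat UV+t\dot UV-tU\dot V).$$

Apply $L$ and use (4.1). The terms $-tU$ and $tV$ cancel, because $W$ is bilinear in $U$ and $V$. Moving the hat from $\Phi$ to $V$ and then using (4.2), we obtain

$$\begin{aligned}W'&=\operatorname{Tr}\big(\Phi(\hat V+t\dot V)-(\hat U+t\dot U)\Psi\big)-t\operatorname{Tr}(\dot\Phi V-U\dot\Psi)\\&=\operatorname{Tr}(\Phi^\circ\Psi-\Phi\Psi^\circ)-t\operatorname{Tr}(\dot\Phi V-U\dot\Psi).\end{aligned}\tag{4.6}$$

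These two traces are the two remaining terms of (1.6). By (4.4), the first is

$$(p_1q_1)'(p_2q_2)-(p_1q_1)(p_2q_2)'=\{LL_uG,LL_vG\}_L=\tfrac12\{(L_u^2-L_v^2)G,L^2G\}_L.$$

For the second, use $M=L-2L_v$ on $q_1,p_1$ and $M=2L_u-L$ on $q_2,p_2$. By (4.3),

$$\dot\Phi=\Phi^\circ+2(q_1p_1U-Uq_2p_2),\qquad\dot\Psi=-\Psi^\circ+2(Vq_1p_1-q_2p_2V).$$

The terms in parentheses contribute the same amount, $2(p_1UVq_1-p_2VUq_2)$, to $\operatorname{Tr}(\dot\Phi V)$ and to $\operatorname{Tr}(U\dot\Psi)$. Hence, by (4.2) and (4.4),

$$\operatorname{Tr}(\dot\Phi V-U\dot\Psi)=\operatorname{Tr}(\Phi^\circ V+U\Psi^\circ)=-t\operatorname{Tr}(\dot UV+U\dot V)=t\,ML_uL_vG.$$

Thus (4.6) is (1.6). □

PROOF OF COROLLARY 1.3. For $u=(y+x)/2$ and $v=(y-x)/2$ we have

$$L=2\partial_y,\quad M=2\partial_x,\quad L_uL_v=\partial_y^2-\partial_x^2,\quad L_uE_v-L_vE_u=-xL_uL_v+2t\partial_t\partial_x.$$

Substitute these in (1.6) and divide by 2. □

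## 5. The equation for the Sine process

PROOF OF THEOREM 1.4. The kernel $K^S$ is smooth for $t>0$ and the sets are compact, so $G$ is smooth, by the argument of Section 6.1. The kernel depends on $x,y$ only through $x-y$. Translating both sets together therefore leaves (1.4) unchanged, that is, $LG=0$.

Both denominators in (1.8) thus equal $\pi^2$. Put $f=L_uG=-L_vG$ and $E=E_u+E_v$. The two numerators are $(E+1)f$ and $-(E+1)f$. Since $[L,E]=L$ and $Lf=0$, the difference of the two sides is

$$\pi^{-2}L(E+1)f=\pi^{-2}(E+2)Lf=0.\qquad\square$$

REMARK. The proof shows that (1.8) holds for every smooth translation-invariant function of the endpoints and $t$. So it says nothing about the Sine process beyond that invariance.

## 6. The resolvent of the extended Airy kernel

This section proves Proposition 4.1. Only $t_2-t_1$ matters, so take $t_1=-t/2$ and $t_2=t/2$.

Regard (1.2) as one kernel $K(x,y)$ on two disjoint copies of $\mathbb R$, called lines 1 and 2. Set $\tau(x)=t_i$ on line $i$, and let $J=E_1^c\sqcup E_2^c$. In products of kernels and functions, the intermediate variable is integrated over $J$. Free variables range over both full lines.

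### 6.1. The resolvent and its dependence on the endpoints

Write $K\binom{x_1\cdots x_m}{y_1\cdots y_m}=\det(K(x_i,y_j))$. Fredholm's formulas are

$$e^G=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{J^m}K\binom{z_1\cdots z_m}{z_1\cdots z_m}dz,$$

$$e^GR(x,y)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{J^m}K\binom{x\ z_1\cdots z_m}{y\ z_1\cdots z_m}dz,$$

where the resolvent kernel $R$ satisfies $R=K+KR=K+RK$.

Fix $\gamma>0$ with $2\gamma<t$. Every derivative of $\operatorname{Ai}$ is $O(e^{-\gamma x})$ on the whole real line. By (1.2), every derivative of $K$ in $x,y,t$ is then $O(e^{-\gamma(x+y)})$, locally uniformly in $t>2\gamma$.

Since $J$ is bounded below, Hadamard's inequality bounds any fixed derivative of the $m$th term of either series by $C^{m+1}(m+1)^{m/2}/m!$, with an extra factor $e^{-\gamma(x+y)}$ in the second. This includes endpoint derivatives, which fix some of the $z_i$ at endpoints. So $G$ and $R$ are smooth, and all derivatives of $R$ are $O(e^{-\gamma(x+y)})$. This justifies the differentiations and integrations by parts below.

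Let $\varphi(x)=\operatorname{Ai}(x)$ and $\psi(y)=\operatorname{Ai}(y)$ on both lines, viewed as a column and a row, and define

$$q=(I+R)\varphi,\qquad p=\psi(I+R).$$

For a finite endpoint $w$, let $\varepsilon_w=1$ if $w$ is a right endpoint of $J$, and $\varepsilon_w=-1$ if it is a left endpoint. Differentiate the series for $e^G$ and the equations $R=K+KR$, $q=\varphi+Kq$, $p=\psi+pK$ with respect to $w$. After inverting $I-K$, this gives

$$\begin{aligned}\partial_wG&=-\varepsilon_wR(w,w),&\partial_wR(x,y)&=\varepsilon_wR(x,w)R(w,y),\\ \partial_wq(x)&=\varepsilon_wR(x,w)q(w),&\partial_wp(y)&=\varepsilon_wp(w)R(w,y).\end{aligned}\tag{6.1}$$

The objects in Proposition 4.1 are the endpoint values, split according to the two lines:

$$\big(R(w,\tilde w)\varepsilon_{\tilde w}\big)=\begin{pmatrix}r_1&U\\V&r_2\end{pmatrix},\qquad\big(q(w)\big)=\binom{q_1}{q_2},\qquad\big(p(w)\varepsilon_w\big)=(p_1\ \ p_2).$$

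With this notation, (6.1) gives (4.3), the last formula of (4.4), and

$$L_uG=-\operatorname{Tr}r_1,\qquad L_vG=-\operatorname{Tr}r_2.\tag{6.2}$$

### 6.2. Two identities that pass from the kernel to the resolvent

Extend $L_u$ so that it translates everything on line 1, free variables as well as endpoints. Extend $L_v$ in the same way on line 2. These operators commute with evaluation at endpoints. They also obey Leibniz's rule for products over $J$, as one sees by translating the variable of integration.

For a kernel $F$, a column $f$ and a row $g$, define

$$\delta F=LF-(\tau(x)-\tau(y))F,\qquad\delta f=Lf-\tau f,\qquad\delta g=Lg+\tau g,$$

$$\Gamma F=(x-y)F+tMF.$$

Both $\delta$ and $\Gamma$ obey Leibniz's rule, since the multipliers at the intermediate variable cancel. Applying them, or $\partial_t$, to $R=K+KR$ gives

$$DR=(I+R)(DK)(I+R)\qquad\text{for }D=\delta,\ \Gamma,\ \partial_t.\tag{6.3}$$

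Let $d_x=\partial_x-\tau(x)$ and $d_y=\partial_y+\tau(y)$. On the integrand of (1.2), $d_x+d_y$ acts as $\partial_z$. Therefore

$$\delta K=(d_x+d_y)K=-\varphi\otimes\psi.\tag{6.4}$$

Airy's equation gives $(\partial_x^2-\partial_y^2)K=(x-y)K$. Also, $\tau^2$ is the same on both lines, and $tMK=-2(\tau(x)\partial_x+\tau(y)\partial_y)K$. So applying $d_x-d_y$ to (6.4) yields

$$\Gamma K=(d_x^2-d_y^2)K=\varphi\otimes\delta\psi-\delta\varphi\otimes\psi.\tag{6.5}$$

The resolvent satisfies the same two identities:

$$\delta R=-q\otimes p,\qquad\Gamma R=q\otimes\delta p-\delta q\otimes p.\tag{6.6}$$

The first is immediate from (6.3) and (6.4). With $\mu=\int_Jp\varphi=\int_J\psi q$, it implies, by Leibniz's rule,

$$(I+R)\delta\varphi=\delta q+\mu q,\qquad(\delta\psi)(I+R)=\delta p+\mu p.$$

The second identity now follows from (6.3) and (6.5), because the terms containing $\mu$ cancel.

Evaluate (6.6) at endpoints. For points on different lines we have $\tau(x)+\tau(y)=0$, and the two identities become (4.1) and (4.2). For points on the same line, the first identity reads $Lr_i=-q_ip_i$. Together with (6.2), this completes (4.4).

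### 6.3. The time derivative

Let $h_x=\partial_x^2-x$. Each of $h_x$ and $h_y$ multiplies the integrand of (1.2) by $z$. Hence

$$\partial_tK=\theta(y)h_yK-\theta(x)h_xK,$$

where $\theta$ may be either the indicator of line 2 or minus the indicator of line 1. Take $x$ and $y$ on the line where $\theta$ vanishes. By (6.3) and $(I+R)K=K(I+R)=R$,

$$\begin{aligned}\partial_tR(x,y)&=\int_J\theta(z)\big[(h_zR(x,z))R(z,y)-R(x,z)h_zR(z,y)\big]dz\\&=\sum_w\varepsilon_w\theta(w)\big[(\partial_zR(x,z))R(z,y)-R(x,z)\partial_zR(z,y)\big]_{z=w}.\end{aligned}$$

Let $x,y$ run over the endpoints on line 1. By (6.1), the signed endpoint matrices of $\partial_zR(x,z)$ and $\partial_zR(z,y)$ are $L_vU-Ur_2$ and $L_vV-r_2V$. The two terms $Ur_2V$ cancel, leaving

$$\partial_tr_1=(L_vU)V-U(L_vV).$$

On line 2, with the other choice of $\theta$, the same computation gives

$$\partial_tr_2=V(L_uU)-(L_uV)U.$$

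By (6.2), $MG=\operatorname{Tr}r_2-\operatorname{Tr}r_1$. Taking traces and subtracting gives (4.5), which completes the proof of Proposition 4.1. □
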